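\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stick numbers of knots and rational tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{knot, stick number, rational tangle, upper bound}

\begin{abstract}
Huh and Oh proved that the stick number of a nontrivial knot satisfies $s(K)\le\frac32(c(K)+1)$. We show that if a diagram of $K$ has $c$ crossings and contains disjoint rational tangles with $n_1,\dots,n_k$ crossings, then $s(K)\le c+3-\sum\lfloor (n_i-4)/3\rfloor$. In particular $s(K)\le\frac23c+2r+3$ for every diagram made of $r$ rational tangles. For all 2-bridge knots and links we obtain $s(K)\le\lceil\frac23c(K)\rceil+4$.
\end{abstract}

\maketitle

\section{Introduction}

Every tame knot $K$ in $\R^3$ can be represented by a polygon, whose edges are called \emph{sticks}. The least number of sticks in such a polygon is the \emph{stick number} $s(K)$, and the least number of crossings in a diagram of $K$ is the \emph{crossing number} $c(K)$. A \emph{tangle} will be a diagram of two arcs in a disk. It is a \emph{rational tangle with $n$ crossings} if it arises from one crossing by adding, $n-1$ times, a crossing of either sign between two adjacent ends.

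Negami \cite{N} proved $s(K)\le 2c(K)$ for nontrivial knots. Huh and Oh \cite{HO} improved this to
\[ s(K)\le\tfrac32(c(K)+1), \]
and to $\frac32c(K)$ for non-alternating prime knots. More is known for 2-bridge knots. McCabe \cite{M} obtained the bound $c(K)+3$, and Huh, No and Oh \cite{HNO} obtained $c(K)+2$ for $c(K)\ge6$. Johnson, Mills and Trapp \cite{JMT} built the $(2,q)$ torus knot with $\lceil\frac23q\rceil+4$ sticks. Insko and Trapp \cite{IT} obtained $\frac23c(K)+2t+3$ for a 2-bridge link with $t$ twist regions.

Cantarella, Rechnitzer, Schumacher and Shonkwiler \cite{CRSS} observed that $\beta_*=\limsup s(K)/c(K)$ lies between $\frac23$ and $\frac32$, and conjectured that $\beta_*\le1$. They also suggested that $\beta_*$ might equal $1$, because their computations never brought the pretzel knots $P(2,3,\dots,3)$ below $c(K)-1$ sticks. This leaves two questions.
\begin{enumerate}
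\item[Q1.] Is $\beta_*\le1$?
\item[Q2.] For which knots can the coefficient be lowered below $1$, or even to $\frac23$?
\end{enumerate}
Our main result answers the first. It also shows that rational tangles cost only two sticks for every three crossings, wherever they occur in a diagram.

\begin{theorem}\label{thm:main}
Let a knot $K$ have a diagram with $c$ crossings which contains disjoint rational tangles with $n_1,\dots,n_k$ crossings, $k\ge0$. Then
\[ s(K)\le c+3-\sum_{i=1}^k\Big\lfloor\frac{n_i-4}{3}\Big\rfloor. \]
In particular, if the crossings are partitioned into $r$ rational tangles, then $s(K)\le\frac23c+2r+3$.
\end{theorem}

Already $k=0$ implies both bounds of Huh and Oh. The last inequality extends the formula of Insko and Trapp to all knots, with whole rational tangles counted in place of twist regions. For 2-bridge links we get a better constant.

\begin{theorem}\label{thm:two}
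Every non-split 2-bridge knot or link $K$ satisfies $s(K)\le\lceil\frac23c(K)\rceil+4$.
\end{theorem}

The standard diagrams of the pretzel knots above contain only short rational tangles. Nevertheless these knots cannot force $\beta_*=1$.

\begin{theorem}\label{thm:pretzel}
The pretzel knots $K=P(2,3,\dots,3)$ satisfy $s(K)\le\frac89c(K)+O(1)$.
\end{theorem}

Note that a linear saving in Theorem \ref{thm:main} is typical. By the pattern theorem in Chapman's preprint \cite[Theorem 3]{Ch}, applied to a polyhedral tangle containing a twist of seven crossings, all but an exponentially small fraction of the prime alternating knots with $c$ crossings have linearly many such twists in a minimal diagram. These knots satisfy $s(K)\le(1-\delta)c+3$ with an absolute constant $\delta>0$.

For each $c$ from $3$ to $13$, the largest upper bound in \cite[Table 1]{CRSS} is exactly $\lceil\frac23c\rceil+4$. It is therefore natural to ask whether Theorem \ref{thm:two} holds for all knots. We neither prove nor disprove this, and we do not decide whether $\beta_*<1$.

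In Section \ref{sec:rat} we show that one stick pays for three steps in a tree dual to the Farey tessellation. In Section \ref{sec:main} we assemble tangles along Conway's decomposition of a diagram \cite{Co}. Placing new vertices very far away is a device of \cite{HO}, and inserting small tangles at the vertices of a straight graph is a device of \cite{IT}. Our planar drawings adapt Tutte's method \cite{T}; averaging over two neighbors in order to force a straight angle also appears in \cite{AF}.

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:pretzel}}\label{sec:rat}

We begin with some definitions. Compactify $\R^3$ by its sphere of directions. A \emph{quadruple} $d=(d_1,\dots,d_4)$ consists of four vectors, any three of them independent, which we regard as points of this sphere. A \emph{stick tangle on $d$} is a pair of disjoint simple polygonal lines ending in four rays with directions $d_i$. Its vertices are called \emph{bends}, and its type is its isotopy class relative to the sphere. When the four points move, we identify types by isotopy extension.

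With indices modulo $4$, put $\tau_i=\operatorname{sign}\det(d_{i-1},d_i,d_{i+1})$. We call $d$ a \emph{frame} if $\tau_1=\tau_3$ or $\tau_2=\tau_4$, and a \emph{convex frame} if all $\tau_i$ agree. If $\tau_2=\tau_4$, the plane spanned by $d_1,d_3$ separates $d_2$ from $d_4$. So in a frame the short great arcs $d_id_{i+1}$ form a simple closed curve, the \emph{equator}. Number the ends of a tangle $T$ counterclockwise. A stick tangle \emph{realizes $T$ on $d$} if it has the type of $T$ drawn on the oriented cone over the equator, with end $i$ at $d_i$. We use three elementary facts.

\begin{enumerate}
\item[(F1)] Two frames with the same signs $\tau_i$ differ by a linear map of positive determinant and positive rescalings of the vectors. So the number of bends needed to realize $T$ depends only on these signs.
\item[(F2)] Suppose that a polygonal graph has a 4-valent vertex whose edge directions form a frame. We can insert $T$ there by taking a very small copy of a realization and tilting its rays so that they end at the old neighbors. The vertex is replaced by the bends of the realization.
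\item[(F3)] A frame with $\tau_2=\tau_4=\eps$ can be brought by (F1) to the \emph{normal form}
\[ d_1=(1,0,\eps),\quad d_2=(*,1,*),\quad d_3=(-1,0,\eps),\quad d_4=(*,-1,*). \]
The cone is then a graph over the $xy$-plane, so $T$ can be read from the vertical projection.
\end{enumerate}

We say that $T$ is \emph{$m$-good} if for each of the two pairs $\{i,i+2\}$ there is a sign $\eps$ such that $T$ can be realized with at most $m$ bends on every frame with $\tau_i=\tau_{i+2}=\eps$. These frames include a convex one. A \emph{clasp} is an alternating twist of two crossings; there are four clasps.

\begin{lemma}\label{lem:small}
The two crossingless tangles and the two single crossings can be realized with two bends on every frame. Each clasp is $2$-good, and can be realized with two bends on every convex frame.
\end{lemma}

\begin{proof}
Use the normal form. For a crossingless tangle, put one bend in each of two opposite sectors of the cone. For a crossing, put two bends on the $z$-axis in the appropriate order.

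Next take rays with directions $d_1,d_2$ from $(-1,-\delta,0)$ and rays with directions $d_3,d_4$ from $(1,\delta,0)$, where $\delta>0$ is small. The projection has two crossings. At each of them a ray of direction $d_1$ or $d_3$ has height close to $2\eps$, and the other ray has height close to $0$. This is a clasp in which the strands entering at ends $1$ and $3$ first pass over if $\eps=1$, and under if $\eps=-1$. Exchanging $d_2,d_4$ and replacing $\delta$ by $-\delta$ gives the second clasp with this property. Renumbering treats the pair $\{1,3\}$, so all clasps are $2$-good. On a convex frame both pairs are available, and together they give all four clasps.
\end{proof}

A \emph{slope} on a sphere with four marked points is an isotopy class of two disjoint arcs joining the points in pairs. Recall that the slopes are the vertices of the Farey tessellation, and that the three slopes of a Farey triangle give the three different pairings. Pushing its strands to the sphere identifies the type of a rational tangle with a slope. Let $\mathcal F$ be the tree whose nodes are the Farey edges and triangles, each triangle being adjacent to its three sides.

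A quadruple satisfies a relation $\sum\lambda_id_i=0$, unique up to a factor. According to how the signs of the $\lambda_i$ divide the indices, it is of one of three kinds.
\begin{itemize}
\item Kind $4+0$: the six short great arcs triangulate the sphere.
\item Kind $3+1$: the \emph{exceptional} point lies inside the triangle of the other three.
\item Kind $ij|kl$: the points form a convex quadrilateral with diagonals $ij$ and $kl$.
\end{itemize}
The pairs of disjoint short arcs form a Farey triangle in the first two cases and a Farey edge in the third. We call this the \emph{node} of the quadruple.

A \emph{move} slides one of the four points along a great arc shorter than $\pi$ which misses the other three. The inverse of a move is a move. \emph{A stick tangle can follow a move at the cost of one bend.} Indeed, bend the ray into its new direction at a very distant point. The new ray stays far from the origin, and its radial projection follows the great arc.

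\begin{lemma}\label{lem:walk}
Consider a path of length $\ell$ in $\mathcal F$, without backtracking, which starts at the node of $d$. Then $d$ can be carried to a quadruple whose node is the end of the path by at most $\lceil\ell/3\rceil$ moves, or by at most $\lceil(\ell+1)/3\rceil$ moves if $d$ is of kind $4+0$.
\end{lemma}

\begin{proof}
One move can change the signs of up to three distinct $\lambda_j$ in any prescribed order. To see this, write a remaining vector in the basis formed by the other three. Then vary its coordinates linearly, so that the chosen ones vanish one at a time in that order.

When one sign changes, a pair of short arcs which is disjoint before and after stays disjoint throughout, and so keeps its slope. This gives the following rules.
\begin{enumerate}
\item In kind $3+1$ with exceptional index $a$, changing $\lambda_x$ with $x\ne a$ gives kind $ax|yz$. The node passes to the side which omits the slope with this pairing.
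\item In kind $ij|kl$, changing $\lambda_i$ makes $j$ exceptional. The new slope has its arc $ij$ inside the quadrilateral and its arc $kl$ outside. So changing $\lambda_i$ or $\lambda_j$ leads to one adjacent triangle, and changing $\lambda_k$ or $\lambda_l$ leads to the other.
\item In kind $4+0$, any change gives kind $3+1$ with the same node.
\end{enumerate}

Consider three steps starting in kind $3+1$ with exceptional index $a$. The two Farey edges visited are different sides of one triangle, so we can name the indices such that their kinds are $ax|yz$ and $az|xy$. Changing $\lambda_x,\lambda_y,\lambda_a$ in this order performs the three steps.

Consider three steps starting in kind $ij|kl$. Name the indices such that changing $\lambda_i$ performs the first step and the next Farey edge has kind $jk|il$. Changing $\lambda_i,\lambda_k,\lambda_l$ performs the three steps.

In both cases the three indices are distinct, so one move suffices, and kind $4+0$ does not occur. If we start in kind $4+0$, we change any $\lambda_a$ and then $\lambda_x,\lambda_y$ as above. This performs two steps in one move.
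\end{proof}

Let $R$ be a rational tangle with $n$ crossings, drawn on a frame, and let $\rho$ be its slope. The sides of the equator determine a Farey edge $E_0$. Undoing the outermost crossing is a half twist about a side, which replaces $E_0$ by an edge at distance $2$ in $\mathcal F$. Hence a shortest path from $E_0$ to a triangle containing $\rho$ has the form
\begin{equation}\label{eq:path}
E_0,\Delta_1,E_1,\dots,E_{h-1},\Delta_h,\qquad h\le n.
\end{equation}
Relative to $E_{h-1}$, the slope $\rho$ is a tangle with at most one crossing. If $h\ge2$, then relative to $E_{h-2}$ it is a clasp.

\begin{lemma}\label{lem:rat}
A rational tangle with $n$ crossings is $\lceil(2n+2)/3\rceil$-good. If $n\ge2$, then $\lceil(2n+1)/3\rceil$ bends suffice on those of the frames in question which are of kind $3+1$.
\end{lemma}

\begin{proof}
For $h\le2$ use Lemma \ref{lem:small}. Let $h\ge3$ and $\tau_2=\tau_4=\eps$. If the frame is convex, its node is $E_0$. Otherwise its node is a triangle adjacent to $E_0$. In the normal form the arc $d_1d_3$ lies above the equator for $\eps=1$ and below it for $\eps=-1$. So we can choose $\eps$ such that this triangle is always $\Delta_1$.

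The distance from the node to $E_{h-2}$ is then $2h-4$ for a convex frame and $2h-5$ otherwise. Go to $E_{h-2}$ by Lemma \ref{lem:walk}. There the four points form a convex quadrilateral, on which $\rho$ is realized with two bends by Lemma \ref{lem:small}. Now reverse the moves. The total is at most $2+\lceil(2h-4)/3\rceil$, and at most $2+\lceil(2h-5)/3\rceil$ in kind $3+1$.
\end{proof}

\begin{lemma}\label{lem:close}
Suppose that a circle divides a diagram of $K$ into an $m$-good tangle and a rational tangle with $n$ crossings. Then $s(K)\le m+\lceil(2n-2)/3\rceil+4$.
\end{lemma}

\begin{proof}
Realize the first tangle on a convex frame. The rational tangle, placed outside the sphere, has a slope with a path \eqref{eq:path}. With at most $\lceil(2n-2)/3\rceil$ further bends we reach $E_{h-1}$, where the outer tangle has at most one crossing. Cut off the four rays at distant points and join these points by two sticks. If there is no crossing, use two opposite sides of the quadrilateral. Otherwise use the diagonals, one much farther out than the other, in the order required by the crossing. This adds four vertices.
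\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The standard reduced alternating diagram of $K$ has $c=c(K)$ crossings and is the closure of a rational tangle. A circle around the last crossing separates it from a rational tangle with $c-1$ crossings, which is $\lceil2c/3\rceil$-good by Lemma \ref{lem:rat}. Apply Lemma \ref{lem:close} with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pretzel}]
Let $K$ have $m$ columns of three crossings, so that $c(K)=3m+2$. Since $\frac13=-\frac23+1$, flypes turn $K$ into the closure of the sum of $m$ tangles of fraction $-\frac23$ and one of fraction $m+\frac12$. We build the sum of the first $m$ with $2m$ bends.

One strand runs along the $x$-axis. For $1\le i\le m+1$ let $L_i$ be the segment
\[ (p_i-iy,\ y,\ 4^i+q_iy),\qquad -1\le y\le2\cdot4^{1-i}, \]
where $p_{i+1}-p_i=4^{-i}$ and $q_i-q_{i+1}=\frac52\cdot16^i$. Let $M_i$ join the end $y=-1$ of $L_i$ to the end $y=2\cdot4^{-i}$ of $L_{i+1}$. The second strand is $L_1M_1\cdots M_mL_{m+1}$, stopped at $y=\frac12\cdot4^{-m}$ on $L_{m+1}$.

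In the projection, $M_i$ lies to the left of $L_i$, and neither $M_i$ nor $L_{i+1}$ is more than $4^{-i}$ to the left of $L_i$. Over their range of $y$, all $L_j$ and $M_j$ with $j<i$ are at least $2\cdot4^{-i}$ to the left of $L_i$. So the only crossings are the following, for $1\le i\le m$.
\begin{itemize}
\item $L_i$ passes under $L_{i+1}$ at $y=4^{-i}$, the difference of heights being $\frac12\cdot4^i$.
\item $L_i$ passes over the axis, at height $4^i$.
\item $M_i$ passes under the axis, its height being a positive multiple of $2-4^i$.
\end{itemize}
Thus the second strand makes $m$ successive alternating curls, each threaded by the axis. Each curl is the tangle $1/(1+\frac12)=\frac23$, up to a common mirror image.

With $O(1)$ more sticks, lead the four ends to a vertex with a suitable convex frame. Insert there the tangle $m+\frac12$, which has $m+2$ crossings, by Lemma \ref{lem:rat}. The total is $2m+\frac23m+O(1)$.
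\end{proof}

\section{Proof of main theorem}\label{sec:main}

Single out two adjacent ends of a tangle $T$ which lie on different strands. A \emph{triangle model} of $T$ consists of a horizontal triangle $OAB$ and two polygonal arcs, from $O$ to $A$ and from $O$ to $B$, which meet only at $O$. We require that, apart from their ends, the arcs project into the open triangle, that their two directions at $O$ have distinct projections, and that the projection is a diagram equivalent to $T$ with the singled out ends at $O$.

We need two known results.

\begin{theorem}[{\cite[Theorem 3.1]{ABGW}}]\label{thm:sum}
$s(K_1\#K_2)\le s(K_1)+s(K_2)-3$.
\end{theorem}

\begin{theorem}[Tutte \cite{T}; see \cite{GGT} for general weights]\label{thm:tutte}
Place the outer cycle of a simple 3-connected plane graph as a strictly convex polygon. If every other vertex is a weighted average of all its neighbors with positive weights, then the straight-line drawing is an embedding with convex faces.
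\end{theorem}

In Theorem \ref{thm:main} we may discard the tangles with $n_i<4$. Contract each remaining one to a \emph{marked} vertex of weight
\[ \lceil(2n_i+4)/3\rceil=n_i-\lfloor(n_i-4)/3\rfloor\le\tfrac23n_i+2, \]
and give every other crossing weight $1$. We obtain a 4-regular plane graph $G$. Writing $w$ for total weight, we must show that $s(K)\le w(G)+3$.

By Theorem \ref{thm:sum} and induction we may assume that $G$ has no cut of two edges. Suppose that $G$ has at most one vertex. Then $K$ is trivial, or it is a 2-bridge knot with $c(K)\le n_1$, and Theorem \ref{thm:two} gives the bound. So assume that $G$ has at least two vertices and is 4-edge-connected.

A \emph{block} is a set of vertices joined to the rest of $G$ by exactly four edges. A block and its complement are connected, so a block is a tangle; it has no closed component because $K$ is a knot. A block is a \emph{sum} if it is the disjoint union of two blocks. The summands are then joined by two adjacent edges, and each carries two ends of the sum.

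\begin{theorem}\label{thm:block}
Let $X$ be a block other than a single crossing.
\begin{enumerate}
\item[(a)] $X$ is $w(X)$-good.
\item[(b)] Single out two adjacent ends on different strands. If $X$ is not a sum in which one summand carries both of them, then $X$ has a triangle model with at most $w(X)$ bends.
\end{enumerate}
\end{theorem}

This implies Theorem \ref{thm:main}. Indeed, choose a vertex $v$ of $G$, a crossing if there is one, and let $X$ consist of all other vertices. Two crossings joined by four edges form a link of two components, so $X$ is not a single crossing. Whether or not $v$ is marked, Lemma \ref{lem:close} gives $s(K)\le w(X)+w(v)+3$.

We prove Theorem \ref{thm:block} by induction on the number of vertices of $X$. We first describe a construction which is used twice.

\medskip
\noindent\textbf{Placing a tangle on a face.}
A \emph{face} is a triangle $QP_1P_2$ in space, or a sector with apex $Q$, in which case $P_1,P_2$ are at infinity. A triangle model can be placed on a face with its double corner at $Q$, and flattened towards the face as much as we like. For a triangle use an affine map. For a sector, take $O=0$, $A=(1,0,0)$, $B=(0,1,0)$ and first apply $(x,y,z)\mapsto(x,y,z)/(1-x-y)$.

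A single crossing can be placed with one bend. Keep the side $QP_1$ as one strand, choose a point $v$ just across this side from the face, and join $v$ to $Q$ and $P_2$. A much smaller displacement of $v$ out of the plane gives either sign.

In both cases the edges at $Q$ have directions $e_1,e_2$ which, in the flat limit, form a basis of the plane of the face oriented like $QP_1,QP_2$. On a sector both can be made as close to the direction of $P_1$ as we like. For a triangle model this is done by stretching in that direction before flattening.

\medskip
\noindent\textbf{Case 1: $X$ is a sum.}
Call a summand \emph{open} if its two ends facing the other summand lie on different strands. A crossing is open. At least one summand is open, since there is no closed component. Among all decompositions $X=S\cup T$ with $S$ open, choose one in which $S$ has the fewest vertices, and is a crossing if possible.

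If $S$ were a sum $S_1\cup S_2$ with $S_2$ carrying both ends facing $T$, then $S_1$ would be a smaller open summand in $X=S_1\cup(S_2\cup T)$. So either $S$ is a crossing or (b) applies to it. Thus $S$ can be placed on a face with at most $w(S)$ bends, the ends facing $T$ being at $Q$.

If $T$ is a crossing, then so is $S$, and $X$ is a twist of two crossings. Then (a) follows from Lemma \ref{lem:small}. Statement (b) is vacuous, because adjacent ends at different crossings lie on the same strand. So assume that $T$ is not a crossing. By induction it is $w(T)$-good.

For (a), consider the pair $\{2,4\}$ and take the sign $\eps$ provided by $T$. Let $d$ be a frame with $\tau_2=\tau_4=\eps$. By symmetry suppose that $S$ carries ends $1$ and $2$. Place $S$ on the sector spanned by $d_1,d_2$, with $e_1,e_2$ close to $d_1$. The determinants $\det(d_3,d_4,e_1)$ and $\det(e_1,e_2,d_3)$ have sign $\eps$. They also have this sign while $d_1,d_2$ slide to $e_1,e_2$, so the equator changes by an isotopy. After a perturbation, $(e_1,e_2,d_3,d_4)$ is a frame at which we can insert $T$ by (F2). This realizes $X$ on $d$ with at most $w(S)+w(T)$ bends.

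For (b), each summand carries one singled out end. Let $A$ be the corner for the other end carried by $S$. Take a point $Q$ above or below an interior point of $OAB$, and let $o,a,b$ be the directions from $Q$ to the corners. Place $S$ on the face with $P_1=A$ and $P_2=O$, and draw $QO$ and $QB$. The picture lies along the three lateral faces of the pyramid $QOAB$, which project homeomorphically onto the triangle.

The directions at $Q$ are $o,e_2,e_1,b$ in cyclic order. The determinants $\det(b,o,e_2)$ and $\det(e_2,e_1,b)$ both have the sign of $\det(o,a,b)$. So after a perturbation these directions form a frame, and its equator is isotopic, relative to the four points, to the curve given by the pyramid. The common sign is reversed when $Q$ passes to the other side of the triangle. Choose the side required by $T$ and insert $T$ at $Q$.

\medskip
\noindent\textbf{Case 2: $X$ is a marked vertex.}
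Let it have $n$ crossings. Lemma \ref{lem:rat} gives (a). For (b), use the same pyramid with the edges $QO$, $QA$, $QB$ and a path $QvO$, where $v$ is inside the face $QOA$. At $Q$, three of the four signs $\tau_i$ agree. Displace $v$ slightly so that the fourth is opposite to them. The frame is then of kind $3+1$. Choosing the side of $Q$ as before, Lemma \ref{lem:rat} gives a model with at most $1+\lceil(2n+1)/3\rceil=w(X)$ bends.

\medskip
\noindent\textbf{Case 3: $X$ has several vertices and is not a sum.}
Write $\partial Y$ for the number of edges joining a set $Y$ to its complement. Suppose that two distinct maximal proper subblocks $Y,Y'$ of $X$ meet. The inequalities
\[ \partial(Y\cup Y')+\partial(Y\cap Y')\le8,\qquad \partial(Y\setminus Y')+\partial(Y'\setminus Y)\le8 \]
show that $Y\cup Y'$ and $Y'\setminus Y$ are blocks. Then $X=Y\cup(Y'\setminus Y)$ is a sum, a contradiction. So the maximal proper subblocks partition $X$, and there are at least three of them.

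Contract each of them to an \emph{inner} vertex, and contract the complement of $X$ to a vertex $\infty$. In the resulting 4-regular plane graph $H$, every cut with at least two vertices on each side has at least six edges. In particular $H$ is simple. Moreover, \emph{no triangle of $H$ uses two opposite edges at a vertex}. Such a triangle would have vertices on both sides, each side would send it at least four edges, and only six are available.

Let $x_i$ be the inner vertex carrying end $i$. Using a checkerboard coloring, orient the edges so that they alternately enter and leave each vertex, with $x_1\to\infty$ and $x_3\to\infty$. Half of the edges of a cut point each way. Hence
\begin{equation}\label{eq:cut}
\text{at least three edges leave any set of two or more, but not all, inner vertices.}
\end{equation}
Replace $\infty$ by a boundary cycle of \emph{corners} $c_1,\dots,c_4$, with $c_i$ joined to $x_i$. For (a) this cycle is a quadrilateral. For (b) number the singled out ends $1,2$ and put $c_1=c_2$, so that it is a triangle.

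The two \emph{supports} of an inner vertex $v\ne x_4$ are the heads of the edges leaving $v$. The supports of $x_4$ are the tails of the edges entering it, namely $c_4$ and an inner vertex $y$. Thus the supports of a vertex are always opposite neighbors. Let $p$ be the support of $y$ other than $x_4$. By the remark on triangles, $y$ is not adjacent to a corner, so $p$ is inner and $y\ne x_1$. For a set $Z$ of inner vertices, let $N(Z)$ be the set of their supports outside $Z$.

\begin{lemma}\label{lem:three}
If $Z$ is nonempty and connected, then $|N(Z)|\ge3$, unless $Z$ is a single vertex or $Z=\{x_4,y\}$. In these exceptional cases $N(Z)$ has two elements, at least one of them inner, and a neighbor of $v\in Z$ which is not a support of $v$ lies outside $Z\cup N(Z)$.
\end{lemma}

\begin{proof}
The second statement follows from simplicity and the remark on triangles. Let $Z$ be a largest counterexample to the first.

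Suppose that an inner vertex $t\in N(Z)$ is the head of two edges from $Z$. Then $t\ne x_4$, and the two edges are opposite at $t$. Together with a path in $Z$ they form a cycle, and one support of $t$ lies on or inside this cycle. Add to $Z$ the vertex $t$ and all vertices inside the cycle. This removes $t$ from $N(Z)$ and adds at most the other support of $t$, contradicting maximality.

So the edges leaving $Z_0=Z\setminus\{x_4\}$ have distinct heads, each equal to $x_4$ or in $N(Z)\setminus\{c_4\}$. If $x_4\in Z$, then $c_4\in N(Z)$. Hence at most two edges leave $Z_0$. By \eqref{eq:cut}, $Z_0$ is a single vertex, and so $x_4\in Z$. One of the two edges leaving $Z_0$ must then end at $x_4$. Thus $Z=\{x_4,y\}$, a contradiction.
\end{proof}

Apply the lemma to the set of inner vertices which can be reached from a given one by passing to supports. The only corners which are supports are $c_1,c_3,c_4$. Therefore
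\begin{equation}\label{eq:reach}
x_1,\ x_3\text{ and }x_4\text{ can be reached from every inner vertex.}
\end{equation}

\begin{lemma}\label{lem:draw}
Place the corners as a strictly convex polygon, and require each inner vertex to be an average of its two supports with prescribed positive weights. This system has a unique solution. It is an embedding in which every face angle at an inner vertex is less than $\pi$.
\end{lemma}

\begin{proof}
Unique solvability follows from \eqref{eq:reach} and the maximum principle. We claim that an inner vertex $v$ is never collinear with two consecutive neighbors $a,b$. Suppose that a nonconstant affine function $f$ vanishes at all three. Exactly one of $a,b$ is a support of $v$, say $a$. Call an inner vertex \emph{level} if $f$ vanishes at it and at both its supports. Then $v$ is level. Let $Z$ be its component in the subgraph of level vertices. By Lemma \ref{lem:three}, $f$ vanishes at three or more neighbors of $Z$ outside $Z$, where we count $b$ in the exceptional cases. Each of them is a corner, or has supports at which $f$ takes opposite signs.

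If $f$ does not change sign on the polygon, these three vertices are collinear corners, which is impossible. Otherwise each of them is adjacent to both $V_+=\{f>0\}$ and $V_-=\{f<0\}$, where for a corner we use the boundary cycle. By the maximum principle every component of $V_\pm$ contains a corner, so $V_+$ and $V_-$ are connected. Contracting $Z,V_+,V_-$ gives a $K_{3,3}$ in a planar graph. This proves the claim.

The inner vertices induce a connected graph, and by Lemma \ref{lem:three} every connected set of them has at least three neighbors. So the graph with its boundary cycle is 3-connected. At each inner vertex give a weight $\delta>0$ to the other two neighbors, apply Theorem \ref{thm:tutte}, and let $\delta\to0$. By the claim no edge collapses. Every bounded face contains an inner vertex, so it tends to a convex polygon of positive area. The angles at an inner vertex remain strictly between $0$ and $\pi$, with sum $2\pi$. The limit is thus a local homeomorphism of the disk which is injective on the boundary, and hence an embedding.
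\end{proof}

We now give heights to the vertices of this drawing. The \emph{anchors} of an inner vertex are its supports, with two exceptions. If $x_4$ is a crossing, then $y$ uses $c_4$ in place of $x_4$. If $y$ is a crossing, then $x_4$ uses $p$ in place of $y$. Let $g_v$ be the height of $v$ above the segment joining its anchors.

The two equations $g_{x_4}=g_y=0$ always say that $c_4,x_4,y,p$ are collinear in space. So the system $g=0$ is equivalent to the averaging system of Lemma \ref{lem:draw} for the heights, and has a unique solution. It follows that, for given heights of the corners, the numbers $g_v$ can be prescribed arbitrarily.

At each crossing $v$, delete $v$ from the strand through its supports, and keep it as a bend of the other strand. The first strand now runs straight between the anchors of $v$, so the sign of $g_v$ decides the crossing. Any other inner vertex $v$ stands for a block $Y$ which is $w(Y)$-good by induction. Two opposite edges at $v$ lead to its anchors, and the four directions have the normal form (F3) with $\eps=-\operatorname{sign}g_v$. So each inner vertex requires one sign of $g_v$. If all these signs are right, we can perturb to general position and insert the blocks. The result represents $X$ with at most $w(X)$ bends.

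Taking the corners at the vertices of a horizontal triangle proves (b).

For (a), it suffices by renumbering to treat the pair $\{2,4\}$. Let $-\eps$ be the sign required of $g_{x_1}$, and let $d$ be a frame in normal form with sign $\eps$. Put the corners at $d_1,\mu d_2,d_3,\mu d_4$, with $\mu>0$ so small that they project to a strictly convex quadrilateral.

Consider the random walk which steps from an inner vertex to one of its inner supports, chosen uniformly. By \eqref{eq:reach} it has a unique stationary distribution $\sigma$, which is positive at $x_1,x_3,x_4$. In Lemma \ref{lem:draw}, let $x_1,x_3,x_4$ give their corners the weights $\eta/\sigma(x_1)$, $\eta/\sigma(x_3)$, $\eta^2$, and the remaining weight to their other support. At all other vertices use equal weights. As $\eta\to0$, the walk with these weights exits at each of $c_1$ and $c_3$ with probability tending to $\frac12$. So for $g=0$ all inner vertices tend to $\frac12(d_1+d_3)=(0,0,\eps)$.

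Replace the equation $g_{x_1}=0$ by the condition that $x_1$ has height $0$. This subtracts $z_0\varphi$ from the heights, where $z_0\to\eps$ is the old height of $x_1$, and $\varphi(v)$ is the probability that the walk from $v$ meets $x_1$ before a corner. As $\varphi(x_1)=1$ and $\varphi(c_1)=0$, the number $g_{x_1}$ now has sign $-\eps$. By \eqref{eq:reach}, $\varphi\to1$ on the inner vertices, so they all tend to the origin.

Fix a small $\eta$, and give the other $g_v$ very small values of the required signs. The four sticks ending at the corners have directions close to $d_1,\dots,d_4$. Prolonging them to rays realizes $X$ with at most $w(X)$ bends on a frame with the same signs as $d$. By (F1) this proves (a), and completes the proofs of Theorems \ref{thm:block} and \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABGW} C. Adams, B. Brennan, D. Greilsheimer and A. Woo, \emph{Stick numbers and composition of knots and links}, J. Knot Theory Ramifications \textbf{6} (1997), 149--161.

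\bibitem{AF} N. Aerts and S. Felsner, \emph{Straight line triangle representations}, Discrete Comput. Geom. \textbf{57} (2017), 257--280.

\bibitem{CRSS} J. Cantarella, A. Rechnitzer, H. Schumacher and C. Shonkwiler, \emph{New upper bounds for stick numbers}, arXiv:2508.18263.

\bibitem{Ch} H. Chapman, \emph{On the structure and scarcity of alternating knots}, arXiv:1804.09780.

\bibitem{Co} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{GGT} S. Gortler, C. Gotsman and D. Thurston, \emph{Discrete one-forms on meshes and applications to 3D mesh parameterization}, Comput. Aided Geom. Design \textbf{23} (2006), 83--112.

\bibitem{HNO} Y. Huh, S. No and S. Oh, \emph{Stick numbers of 2-bridge knots and links}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4143--4152.

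\bibitem{HO} Y. Huh and S. Oh, \emph{An upper bound on stick numbers of knots}, J. Knot Theory Ramifications \textbf{20} (2011), 741--747; arXiv:1512.03592.

\bibitem{IT} E. Insko and R. Trapp, \emph{Supercoiled tangles and stick numbers of 2-bridge links}, arXiv:1308.0709.

\bibitem{JMT} M. Johnson, S. Mills and R. Trapp, \emph{Stick and Ramsey numbers of torus links}, J. Knot Theory Ramifications \textbf{22} (2013).

\bibitem{M} C. L. McCabe, \emph{An upper bound on edge numbers of 2-bridge knots and links}, J. Knot Theory Ramifications \textbf{7} (1998), 797--805.

\bibitem{N} S. Negami, \emph{Ramsey theorems for knots, links and spatial graphs}, Trans. Amer. Math. Soc. \textbf{324} (1991), 527--541.

\bibitem{T} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\end{thebibliography}

\end{document}
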